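\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gSet}{\mathrm{gSet}}
\newcommand{\Sesq}{\mathrm{Sesq}}
\newcommand{\PCat}{\mathrm{PCat}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}

\title{Presenting $n$-sesquicategories one level at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ara\'ujo's theorem that the algebras for the monad of simple string diagrams are the globular sets with composition, whiskering and identities satisfying the laws of a strict $n$-category other than interchange. We filter diagrams by the highest level at which they do not have exactly one node. Each stage of the filtration consists of words in the previous stage, so one induction shows that diagrams form the free structure of this kind. No terms or rewriting are involved. The inductive characterization of $n$-sesquicategories follows.
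\end{abstract}

\section{Introduction}

Our subject is the monad $T=T_n^{D^s}$ on $n$-globular sets introduced by Ara\'ujo in \cite{A}. Its operations are simple string diagrams, and its algebras are called \textbf{$n$-sesquicategories}, after the case $n=2$ considered by Street \cite{Street}. The main theorem of \cite{A} is a finite presentation of $T$. Here we prove that theorem directly from the definition of $T$.

\subsection{Results}

For a cell $x$ of a globular set, $|x|$ is its dimension and $s_jx$, $t_jx$ are its $j$-dimensional source and target. The letter $\partial$ stands for either $s$ or $t$. We borrow from \cite{FM} a name for the structure that appears in the presentation.

\begin{definition}
An \textbf{$n$-precategory} is an $n$-globular set with the following operations:
\begin{itemize}
\item an \textbf{identity} $u(x)$, of dimension $|x|+1$, for every cell $x$ with $|x|<n$;
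\item a \textbf{composite} $x\circ y$, of dimension $\max\{|x|,|y|\}$, whenever $m=\min\{|x|,|y|\}\geq1$ and $s_{m-1}x=t_{m-1}y$. We call $m$ the \textbf{level} of the composite.
\end{itemize}
Each equation below must hold whenever its left-hand side is defined.
\begin{enumerate}
\item[(R1)] $\partial u(x)=x$. If $|x|=|y|$, then $s(x\circ y)=sy$ and $t(x\circ y)=tx$.
\item[(R2)] $(x\circ y)\circ z=x\circ(y\circ z)$, if the minimum of $|x|,|y|,|z|$ is attained at least twice.
\item[(R3)] $u(x)\circ y=y$ and $y\circ u(x)=y$, if $|x|<|y|$.
\item[(R4)] $\partial(e\circ x)=e\circ\partial x$ and $\partial(x\circ e)=\partial x\circ e$, if $|e|<|x|$.
\item[(R5)] $e\circ(x\circ y)=(e\circ x)\circ(e\circ y)$ and $(x\circ y)\circ e=(x\circ e)\circ(y\circ e)$, if $|e|<|x|,|y|$.
\item[(R6)] $e\circ u(x)=u(e\circ x)$ and $u(x)\circ e=u(x\circ e)$, if $|e|\leq|x|$.
\end{enumerate}
A \textbf{homomorphism} is a globular map preserving $u$ and $\circ$. The resulting category is $\PCat_n$.
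\end{definition}

These are the operations and equations of \cite[Theorem 1.1]{A}, regrouped. Let $\Sesq_n$ be the category of $T$-algebras. The two results of \cite{A} read as follows.

\begin{theorem}[Ara\'ujo]\label{main}
The monad $T$ is the free $n$-precategory monad. Restricting the action of a $T$-algebra to the binary diagrams and the identity diagrams gives an isomorphism $\Sesq_n\cong\PCat_n$ which does not change underlying globular sets and maps.
\end{theorem}

\begin{theorem}[Ara\'ujo]\label{inductive}
We have $\Sesq_1\cong\Cat$. For $n\geq2$, the category $\Sesq_n$ is isomorphic to the category of small categories $K$ equipped with a functor $H\colon K^{op}\times K\to\Sesq_{n-1}$ whose $0$-dimensional part is $\Hom_K$.
\end{theorem}

The idea of the proof is this. A diagram is a tree whose levels are totally ordered, and composition concatenates levels. Let $F^m$ consist of the diagrams with exactly one node on each level above $m$, so that
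\[X\cong F^0\subset F^1\subset\cdots\subset F^n=TX.\]
Reading the nodes of level $m$ in order writes a diagram in $F^m$, uniquely, as a composite of diagrams in $F^{m-1}$. A map from $X$ to an $n$-precategory therefore extends one stage at a time. At stage $m$, associativity and unitality show that the extension preserves composites of level $m$, and distributivity shows that it still preserves those of lower level.

\subsection{Future work}

We treat structures generated by a globular set, which is what the theorems concern. It would be interesting to know whether the same filtration shortens the normal form theorems for computads in \cite{A2,FM}. We do not address that here.

\subsection{Relation to \cite{A}}

The original proof constructs a second monad out of formal terms, defining well-formedness and equality of terms by a simultaneous induction. It then shows that evaluation in $T$ is a map of monads, that it is injective, and that it is surjective. Injectivity is obtained by moving identities to the root of a term, sorting the remaining operations, and comparing sorted terms block by block.

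Our Lemma \ref{factor} is a close relative of the block decomposition of diagrams in \cite[Section 4.3]{A}. The difference is in its use. We apply it to define maps \emph{out of} $TX$, so two terms never have to be compared, and the second monad is not needed. We use no result of \cite{A}; even the monad laws for $T$ come out of the argument. Our deduction of Theorem \ref{inductive} from Theorem \ref{main} is essentially that of \cite[Section 5]{A}, where the statement is credited to a suggestion of Garner.

\subsection{Relation to other work}

The axioms of precategories are implicit in Makkai's work \cite[Section 8]{Makkai}. Bar and Vicary \cite{BV} represent diagrams by lists and establish associativity and distributivity for them. Forest and Mimram \cite[Theorem 1.8.3]{FM} (see also \cite{FM2}) prove that every cell of the free precategory on a computad is uniquely a composite of whiskered generators. They do so by orienting the axioms and checking termination and local confluence. Another normal form theorem is proved in \cite{A2}. These results allow more general generators than ours, and one could reach Theorem \ref{main} by matching their normal forms with diagrams. That route still passes through the syntactic analysis which we avoid. Forest and Mimram also describe precategories by enrichment over the funny tensor product, a counterpart of Theorem \ref{inductive}.

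Two older ideas lie behind our argument. Avoiding a confluence proof by working with a concrete model is in the spirit of van der Waerden's treatment of free products \cite{vdW}. Adding one direction of composition at a time is how Cheng \cite{Cheng} builds the strict $n$-category monad from distributive laws. We add the directions in the opposite order, and we have no distributive laws of monads to verify, since all our stages lie inside $TX$.

\section{Simple string diagrams}

This section recalls the definition of $T$ from \cite[Section 2]{A}. Throughout, $X$ is an $n$-globular set.

\subsection{Labelled diagrams}

\begin{notation}
A \textbf{path} from $a$ to $b$, where $a,b\in X_{j-1}$, is a sequence $x_1,\dots,x_r\in X_j$ with $sx_1=a$, $tx_i=sx_{i+1}$ and $tx_r=b$. We allow $r=0$ when $a=b$. If $j>1$, globularity gives $\partial a=\partial b$.
\end{notation}

\begin{definition}
A \textbf{simple $k$-string diagram} is a sequence of maps
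\[D_k\xrightarrow{v}\cdots\xrightarrow{v}D_1\xrightarrow{v}D_0\]
between finite totally ordered sets, with $D_0$ a singleton. The maps need not preserve order. The elements of $D_j$ are the \textbf{nodes of level $j$}, and $p$ is a \textbf{child} of its \textbf{parent} $v(p)$. We put $D_j=\emptyset$ for $j>k$.

An \textbf{$X$-labelling} gives each node $p$ of level $j$ a label $\lambda(p)\in X_j$, subject to one condition: for every node $q$, the labels of its children, in increasing order, form a path starting at $\lambda(q)$. We call it the \textbf{path over $q$} and write $\lambda^+(q)$ for its end. For a childless node, $\lambda^+(q)=\lambda(q)$.
\end{definition}

From now on, \textbf{diagram} means labelled simple string diagram, and its \textbf{shape} is what remains when the labels are forgotten. We identify isomorphic diagrams. This is harmless because the levels are ordered, so isomorphisms of shapes are unique.

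\begin{remark}
In \cite{A} a labelling is a globular map $\widehat D\to X$. The globular set $\widehat D$ is built from a point by attaching one cell for each node of positive level. The source of that cell is glued to the target of the cell of the preceding sibling, or to the cell of the parent if there is no preceding sibling. By the universal property of these attachments, a map $\widehat D\to X$ is exactly a labelling as above.
\end{remark}

\begin{example}\label{ex}
Take cells $\varphi\colon f\Rightarrow f'\colon a\to b$ and $\psi\colon g\Rightarrow g'\colon b\to c$. Label the root by $a$ and give it two children, labelled $f$ and $g$ in this order. Give these one child each, labelled $\varphi$ and $\psi$ respectively. The two possible orders on level $2$ yield two different diagrams.
\end{example}

\subsection{The monad $T$}

\begin{definition}
Let $(TX)_k$ be the set of $X$-labelled $k$-dimensional diagrams. The source $sD$ is obtained by deleting level $k$. The target $tD$ is obtained by deleting level $k$ and replacing $\lambda$ by $\lambda^+$ on level $k-1$. For a globular map $f$, the map $Tf$ applies $f$ to the labels.
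\end{definition}

Since $\partial\lambda^+(q)=\partial\lambda(q)$ for nodes of positive level, $tD$ is a diagram and $TX$ is a globular set. For $j<k$, the diagram $s_jD$ consists of the levels $\leq j$ of $D$, and $t_jD$ is the same with $\lambda^+$ in place of $\lambda$ on level $j$.

\begin{definition}
For $x\in X_k$, the diagram $\eta(x)$ has one node on each level $j\leq k$, labelled $s_jx$, where $s_kx=x$.
\end{definition}

Thus $\eta$ is natural in $X$, and it identifies $X$ with the globular set of diagrams having exactly one node on each level.

\begin{definition}
Let $P\in(TTX)_k$, so that a node $p\in P_j$ is labelled by a $j$-dimensional diagram $\lambda(p)$. The \textbf{substitution} $\mu(P)$ is the $k$-dimensional diagram with levels
\[\mu(P)_j=\{(p,a): p\in P_j,\ a\in\lambda(p)_j\},\]
ordered lexicographically. The label of $(p,a)$ is the label of $a$ in $\lambda(p)$, and its parent is $(v(p),v(a))$.
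\end{definition}

The parent makes sense because the source and target of a diagram have the same shape. Hence all the diagrams visited by a path have the same shape, and in particular $s\lambda(p)$ has the shape of $\lambda(v(p))$.

\begin{lemma}\label{mu}
Substitution is a globular map $\mu\colon TTX\to TX$, and $\mu\eta_{TX}=\id$.
\end{lemma}

\begin{proof}
Let $(q,b)$ be a node of level $j<k$, and let $p_1<\dots<p_r$ be the children of $q$. The children of $(q,b)$ are the children of $b$ in $\lambda(p_1)$, followed by those in $\lambda(p_2)$, and so on. The $i$th group is labelled by a path from the label of $b$ in $s\lambda(p_i)$ to the label of $b$ in $t\lambda(p_i)$. As $\lambda(p_1),\dots,\lambda(p_r)$ is itself a path, these paths join up to a path from the label of $b$ in $\lambda(q)$ to the label of $b$ in $\lambda^+(q)$. So $\mu(P)$ is a diagram, and the case $j=k-1$ gives $t\mu(P)=\mu(tP)$. Clearly $s\mu(P)=\mu(sP)$. Finally, level $j$ of $\mu\eta(D)$ is the top level of $s_jD$, which is $D_j$.
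\end{proof}

The triple $(T,\eta,\mu)$ is the monad $T_n^{D^s}$ of \cite{A}. We will not assume the monad laws; they are obtained in Section \ref{algebras}.

\section{Generators and relations}

We now define identities and composites of diagrams, and check that they make $TX$ an $n$-precategory.

\subsection{The generators}

Write $A+B$ for the disjoint union of two ordered sets, with $A$ placed before $B$.

\begin{definition}\label{ops}
For $|D|<n$, the diagram $u(D)$ is $D$ with an empty level added on top.

Suppose that $m=\min\{|D|,|D'|\}\geq1$ and $s_{m-1}D'=t_{m-1}D$. This says that $D$ and $D'$ agree below level $m$, except that on level $m-1$ the labels of $D'$ are the values of $\lambda^+$ in $D$. Define $D'\circ D$, of dimension $\max\{|D|,|D'|\}$, by
\[
(D'\circ D)_j=\begin{cases}D_j&\text{if }j<m,\\ D_j+D'_j&\text{if }j\geq m,\end{cases}
\]
where every node keeps its parent and its label.
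\end{definition}

Over a node of level $m-1$, the path in $D'\circ D$ is the path in $D$ followed by the path in $D'$. Every other path is taken unchanged from $D$ or $D'$. So $D'\circ D$ is a diagram.

For composable cells $x\in X_i$ and $y\in X_j$, the diagram $\eta x\circ\eta y$ has two nodes on level $\min\{i,j\}$ and one on each other level. It is the \textbf{binary diagram} $\circ_{i,j}$ of \cite[Section 3.1]{A}, labelled by $x$ and $y$. Likewise $u(\eta x)$ is the \textbf{identity diagram} $u_{i+1}$, labelled by $x$.

\begin{lemma}\label{hom}
The maps $Tf$ and $\mu$ preserve $u$ and $\circ$.
\end{lemma}

\begin{proof}
The map $Tf$ only changes labels. The map $\mu$ acts level by level, replacing each node by the top level of its label. It therefore sends an empty level to an empty level, and a sum of two levels to the sum of their images, with the same rule for parents and labels on each summand.
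\end{proof}

\subsection{The relations}

\begin{remark}\label{typing}
Suppose that operations $u$ and $\circ$ satisfy (R1) and (R4). For a composite of level $m$, applying (R4) until both factors have dimension $m$, and then (R1), gives
\begin{equation}\label{bd}
s_{m-1}(x\circ y)=s_{m-1}y,\qquad t_{m-1}(x\circ y)=t_{m-1}x.
\end{equation}
In dimensions below $m-1$, the cells $x$, $y$ and $x\circ y$ then have the same sources and targets. Consequently the left-hand side of each of (R1)--(R6) is defined exactly when certain iterated sources and targets \emph{of the variables} agree. In that case the right-hand side is defined too, by \eqref{bd} and (R4).
\end{remark}

\begin{proposition}\label{precat}
With these operations, $TX$ is an $n$-precategory.
\end{proposition}

\begin{proof}
(R1) Clearly $\partial u(D)=D$. If $|D|=|D'|=m$, deleting level $m$ from $D'\circ D$ leaves $sD$. The path over a node of level $m-1$ ends where its path in $D'$ ends, so the target is $tD'$.

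(R2) All the composites in $(D''\circ D')\circ D$ and $D''\circ(D'\circ D)$ have the same level $m$. Both diagrams have levels $D_j$ for $j<m$ and $D_j+D'_j+D''_j$ for $j\geq m$.

(R3) Let $|B|=m-1<|D|$. Since $u(B)$ has no nodes of level $\geq m$, we have $u(B)\circ D=D$. The diagram $D\circ u(B)$ agrees with $B$ below level $m$ and with $D$ elsewhere. It equals $D$, because composability means that $B=s_{m-1}D$.

(R4)--(R6) Let $|E|=i\leq|D|$. To form $E\circ D$ from $D$, insert the nodes of $E_i$, without children, at the end of level $i$. To form $D\circ E$, insert them at the beginning of level $i$, and give level $i-1$ the labels it has in $E$. Neither modification touches the levels above $i$, and the inserted nodes have $\lambda^+=\lambda$. Both modifications therefore commute with each of the following:
\begin{itemize}
\item deleting a top level above $i$, with or without passing to $\lambda^+$ on the next level, which is (R4);
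\item appending the levels $\geq m$ of another diagram, where $m>i$, which is (R5);
\item adding an empty top level, which is (R6).\qedhere
\end{itemize}
\end{proof}

\section{Diagrams form the free $n$-precategory}

In this section we factor diagrams into words, deduce the universal property of $TX$, and prove Theorem \ref{main}.

\subsection{Words}

\begin{definition}
Let $1\leq m\leq n$. An \textbf{$m$-word} in a globular set is a tuple $w=(b;x_1,\dots,x_\ell)$, with $\ell\geq0$. Its \textbf{base} $b$ is an $(m-1)$-cell. Its \textbf{letters} $x_r$ are cells of dimension $\geq m$, at most one of which has dimension $>m$. We require
\[s_{m-1}x_1=b,\qquad s_{m-1}x_{r+1}=t_{m-1}x_r.\]
The \textbf{end} of $w$ is $t_{m-1}x_\ell$, or $b$ if $\ell=0$. In an $n$-precategory, the \textbf{value} of $w$ is
\[[w]=x_\ell\circ\cdots\circ x_1\quad\text{if }\ell\geq1,\qquad [w]=u(b)\quad\text{if }\ell=0.\]
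\end{definition}

Every bracketing of this product is defined by \eqref{bd}, and all bracketings agree by (R2). A globular map $g$ sends a word $w$ to a word $gw$.

\begin{lemma}\label{words}
Let $w=(b;x_1,\dots,x_\ell)$ and $w'$ be $m$-words in an $n$-precategory.
\begin{enumerate}
\item[(a)] The base and the end of $w$ are $s_{m-1}[w]$ and $t_{m-1}[w]$.
\item[(b)] If $w$ has a letter of dimension $>m$, applying $\partial$ to that letter gives an $m$-word $\partial w$, and $\partial[w]=[\partial w]$.
\item[(c)] If $[w']\circ[w]$ is defined and has level $m$, the concatenation $ww'$ is an $m$-word, and $[w']\circ[w]=[ww']$.
\item[(d)] If $|e|<m$ and $e\circ[w]$ is defined, then $e\circ w=(e\circ b;e\circ x_1,\dots,e\circ x_\ell)$ is an $m$-word, and $e\circ[w]=[e\circ w]$. The same holds with $e$ on the right.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{bd} and (R1), part (b) is (R4), and part (c) follows from (a), (R2) and (R3). In (d), the cells $b$, $x_r$ and $[w]$ have the same source and target in dimension $|e|-1<m-1$, so the entries of $e\circ w$ are defined. They form a word by (R4). The equation is (R5) if $\ell\geq1$, and (R6) if $\ell=0$.
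\end{proof}

\subsection{The filtration}

\begin{definition}
For $0\leq m\leq n$, let $F^m\subset TX$ be the globular subset of diagrams $D$ that have exactly one node on each level $j$ with $m<j\leq|D|$.
\end{definition}

Thus $F^0=\eta(X)$ and $F^n=TX$, and $F^m$ contains every diagram of dimension $\leq m$. It is closed under composites of level $\leq m$, since one factor of such a composite has no nodes above level $m$.

\begin{lemma}\label{factor}
Let $1\leq m\leq n$. Every $D\in F^m$ of dimension $\geq m$ is the value of a unique $m$-word in $F^{m-1}$.
\end{lemma}

\begin{proof}
Let $D_m=\{p_1<\dots<p_\ell\}$. The nodes above level $m$, if there are any, form a chain of descendants of a single $p_r$.

A letter of an $m$-word in $F^{m-1}$ has exactly one node on each level from $m$ up to its dimension. So, by Definition \ref{ops}, such a word has value $D$ if and only if its base is $s_{m-1}D$ and it has $\ell$ letters $D^1,\dots,D^\ell$ with the following property:
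\begin{quote}
the nodes of $D^r$ of level $\geq m$ are $p_r$ and its descendants, with the parents and labels that they have in $D$.
\end{quote}
The remaining levels of $D^r$ form $s_{m-1}D^r$. In a word, this must be the base if $r=1$, and $t_{m-1}D^{r-1}$ if $r>1$. This proves uniqueness.

For existence, take these conditions as a recursive definition of $D^1,\dots,D^\ell$. We only have to check that the label of $v(p_r)$ in $D^r$ is $s\lambda(p_r)$. Passing from $s_{m-1}D^i$ to $t_{m-1}D^i$ resets the label of $v(p_i)$ to $t\lambda(p_i)$ and changes nothing else. So the label in question is $t\lambda(p)$ if $p_r$ has an immediately preceding sibling $p$, and it is $\lambda(v(p_r))$ otherwise. In both cases it equals $s\lambda(p_r)$, by the path condition in $D$.
\end{proof}

\begin{example}
In Example \ref{ex}, order level $2$ so that $\varphi$ comes first, and omit $\eta$ from the notation. The lemma with $m=2$ gives two letters in $F^1$. Factoring these with $m=1$ gives $g\circ\varphi$ and $\psi\circ f'$. The diagram is therefore $(\psi\circ f')\circ(g\circ\varphi)$. The other order gives $(g'\circ\varphi)\circ(\psi\circ f)$.
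\end{example}

\subsection{The universal property}

\begin{proposition}\label{free}
Let $C$ be an $n$-precategory. For every globular map $f\colon X\to C$, there is a unique homomorphism $\bar f\colon TX\to C$ with $\bar f\eta=f$.
\end{proposition}

\begin{proof}
Call a globular map $F^m\to C$ an \textbf{$m$-homomorphism} if it preserves identities of dimension $\leq m$ and composites of level $\leq m$. A $0$-homomorphism is just a globular map $X\to C$, and an $n$-homomorphism is a homomorphism $TX\to C$. An $m$-homomorphism restricts to an $(m-1)$-homomorphism. So it suffices to show that each $(m-1)$-homomorphism $g$ extends uniquely to an $m$-homomorphism $h$.

In dimensions $<m$, the sets $F^m$ and $F^{m-1}$ coincide, and we must put $h=g$. In dimensions $\geq m$, we must put
\[h[w]=[gw]\qquad\text{for every $m$-word $w$ in }F^{m-1}.\]
By Lemma \ref{factor}, this defines $h$ on all of $F^m$. One-letter words show that $h$ extends $g$, and empty words show that it preserves identities of dimension $m$. Operations involving only cells of dimension $<m$ are preserved because $g$ preserves them. For the rest we apply Lemma \ref{words}, both in $TX$ and in $C$.

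\emph{Sources and targets.} If $[w]$ has dimension $m$, then $\partial h[w]=h\partial[w]$ by (a), because $g$ sends the base and end of $w$ to those of $gw$. In higher dimensions, (b) gives
\[\partial h[w]=\partial[gw]=[g\,\partial w]=h[\partial w]=h\partial[w].\]

\emph{Composites of level $m$.} Both factors have dimension $\geq m$, and (c) gives
\[h([w']\circ[w])=h[ww']=[(gw)(gw')]=[gw']\circ[gw]=h[w']\circ h[w].\]

\emph{Composites of level $<m$.} It remains to treat $E\circ[w]$ and $[w]\circ E$, where $|E|<m$. The entries of $E\circ w$ are composites of level $\leq m-1$ in $F^{m-1}$. So they lie in $F^{m-1}$ and $g$ preserves them. Now (d) gives
\[h(E\circ[w])=h[E\circ w]=[gE\circ gw]=gE\circ[gw]=hE\circ h[w].\]
The computation for $[w]\circ E$ is the same.
\end{proof}

\subsection{The algebras}\label{algebras}

What remains is formal.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{precat} and \ref{free}, the forgetful functor $\PCat_n\to\gSet_n$ to $n$-globular sets has a left adjoint $X\mapsto TX$, with unit $\eta$. The left adjoint sends $f$ to $Tf$, since $Tf$ is a homomorphism and $(Tf)\eta=\eta f$. The counit $\varepsilon_C\colon TC\to C$ is the unique homomorphism with $\varepsilon_C\eta=\id$, so $\varepsilon_{TX}=\mu$ by Lemmas \ref{mu} and \ref{hom}. Hence $(T,\eta,\mu)$ is the monad of this adjunction. In particular it is a monad, and we have the comparison functor
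\[\PCat_n\to\Sesq_n,\qquad C\mapsto(C,\varepsilon_C).\]

Conversely, let $(A,\alpha)$ be a $T$-algebra. The binary and identity diagrams act on $A$ by
\[x\circ y=\alpha(\eta x\circ\eta y),\qquad u(x)=\alpha(u(\eta x)).\]
The map $\alpha\colon TA\to A$ preserves these operations. Indeed, Lemma \ref{hom} and the law $\alpha\,T\alpha=\alpha\mu$ give
\[\alpha D'\circ\alpha D=\alpha(\eta\alpha D'\circ\eta\alpha D)=\alpha\,T\alpha(\eta D'\circ\eta D)=\alpha\mu(\eta D'\circ\eta D)=\alpha(D'\circ D),\]
and the computation for $u$ is the same.

To verify an equation in $A$, lift its variables along $\eta$, use the equation in $TA$, and apply $\alpha$. This works whenever the lifted left-hand side is defined. That is so for (R1) and (R4), because $\eta$ is globular. It is then so for the other equations, by Remark \ref{typing}. Thus $A$ is an $n$-precategory. A map of algebras $f$ is a homomorphism, because $Tf$ is one and $(Tf)\eta=\eta f$.

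The two functors are mutually inverse. Starting from $C$, we recover its operations, since $\varepsilon_C(\eta x\circ\eta y)=x\circ y$ and $\varepsilon_C(u(\eta x))=u(x)$. Starting from $(A,\alpha)$, we recover $\alpha$, since it is a homomorphism with $\alpha\eta=\id$ and so equals $\varepsilon_A$. Neither functor changes underlying maps.
\end{proof}

\begin{remark}
Well-formed terms on $X$, taken modulo (R1)--(R6), form a free $n$-precategory on $X$ by construction. Free objects are unique, so evaluating terms as diagrams is an isomorphism of monads. This is the form in which the theorem appears in \cite[Section 4]{A}.
\end{remark}

\section{The inductive characterization}

We finish by deducing Theorem \ref{inductive}, which only requires sorting the equations.

\begin{definition}
A morphism $(K,H)\to(K',H')$ between pairs as in Theorem \ref{inductive} consists of a functor $G\colon K\to K'$ and a natural transformation $H\Rightarrow H'(G-,G-)$ whose $0$-dimensional part is the action of $G$ on morphisms.
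\end{definition}

As is customary for hom-sets, we regard the $H(a,b)$ as pairwise disjoint. Without this convention, the isomorphism in the theorem becomes an equivalence.

\begin{proof}[Proof of Theorem \ref{inductive}]
By Theorem \ref{main}, we may work with precategories. For $n=1$, equations (R1)--(R3) are the axioms of a category and (R4)--(R6) are vacuous.

Let $n\geq2$. An $n$-globular set $C$ amounts to a set $C_0$ together with $(n-1)$-globular sets $C(a,b)$, for $a,b\in C_0$. Here $C(a,b)$ consists of the cells of positive dimension with $s_0x=a$ and $t_0x=b$, with dimensions lowered by one. Call composites of level $1$ and identities of dimension $1$ \textbf{outer}, and call the other operations \textbf{inner}. The instances of the equations fall into three groups.
\begin{enumerate}
\item Those involving only inner operations. Cells that are composable at a level $\geq2$ lie in the same $C(a,b)$, and (R1) and (R4) keep the results of inner operations there. This group says exactly that each $C(a,b)$ is an $(n-1)$-precategory.
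\item Those involving only outer operations. In dimensions $\leq1$, they say that the $0$-cells and $1$-cells form a category $K$. Given this, (R4) says that composing with a $1$-cell on either side gives globular maps between the $C(a,b)$. Then (R2) and (R3) say that these two actions of $K$ are functorial and commute. So this group says exactly that $C(-,-)$ is a functor $K^{op}\times K\to\gSet_{n-1}$ lifting $\Hom_K$.
\item Those involving both kinds, namely (R5) and (R6) with $|e|=1$. They say exactly that $K$ acts by homomorphisms.
\end{enumerate}
This gives the bijection on objects. A globular map $C\to C'$ preserves the inner operations if and only if its components on the $C(a,b)$ are homomorphisms. It preserves the outer operations if and only if it restricts to a functor $K\to K'$ and its components are natural. This gives the bijection on morphisms, which respects composition.
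\end{proof}

\end{document}
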